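\documentclass[reqno,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\Kb{\mathcal{K}_\psi\cap L^\infty(\Om)}
\def\meas{\operatorname{meas}}

\begin{document}

\title{A short proof of existence and uniqueness for the obstacle problem
with variable growth and $L^1$-data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodrigues, Sanch\'on and Urbano on
the existence, uniqueness and summability of the entropy solution to the
obstacle problem with variable growth and $L^1$-data. The test functions are
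truncations of convex combinations. In particular, uniqueness follows from
one test function and needs no a priori estimate. The same device gives the
Lewy--Stampacchia inequalities, without the additional restriction on the
exponent made by those authors.
\end{abstract}

\section{Introduction}

We consider, in a bounded domain $\Om\subset\R^N$, the obstacle problem for
a monotone operator
$$\A u:=-{\rm div}\,a(x,\nabla u)$$
with the growth of the $p(\cdot)$-Laplacian. The admissible functions for an
obstacle $\psi$ form the convex set
$$\K_\psi:=\{v\in V: v\geq\psi\ \text{a.e. in }\Om\},
\qquad V:=W_0^{1,p(\cdot)}(\Om).$$
When the right-hand side $f$ is merely integrable, the solution may have
infinite energy. The variational inequality is then written with the
truncations $T_t(s):=\max\{-t,\min\{t,s\}\}$. Let $\T$ be the class of
measurable functions $u:\Om\to\R$ with $T_k(u)\in V$ for all $k>0$. The weak
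gradient of $u\in\T$ is defined by $\nabla u:=\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{defn}
A function $u\in\T$ is an \emph{entropy solution} if $u\geq\psi$ a.e. and
\begin{equation}\label{ent}
\int_\Om a(x,\nabla u)\cdot\nabla T_t(u-\varphi)\,dx
\leq\int_\Om f\,T_t(u-\varphi)\,dx
\end{equation}
for all $t>0$ and all $\varphi\in\Kb$.
\end{defn}

Entropy solutions go back to B\'enilan \textit{et al.} \cite{B6} for
equations, and were used for obstacle problems with constant $p$ by Boccardo
and Cirmi \cite{BC}. For a variable exponent, Rodrigues, Sanch\'on and Urbano
\cite[Theorem 2.1]{RSU} proved existence, uniqueness and summability. Their
proof refers to \cite{SU} for several steps. It goes through Marcinkiewicz
spaces with variable exponent, convergence in measure of the approximate
gradients, and a stability theorem. Related results for other operators are
in \cite{CLR,AMS}.

For equations, several shortcuts are known. Boccardo and Orsina \cite{BO}
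(see also \cite{Bo}) avoid the convergence of the gradients by an $L^1$
version of Minty's lemma. Bendahmane and Wittbold \cite{BW} obtain
summability by localizing to sets where $p(\cdot)$ is almost constant. We
borrow both ideas.

For uniqueness we know of two routes. The one in \cite{B6,SU,RSU} tests two
solutions $u,v$ with $T_h(v)$ and $T_h(u)$. This creates cross terms with no
sign, which are removed by estimating the energy on level strips. The other
compares an entropy solution with the solutions for bounded data; see Porzio
\cite{Po} for a short proof in the case of equations. It calls for an
$L^\infty$ estimate of the approximate solutions and for control of their
gradients in the limit.

Our proof follows one rule: \emph{form the convex combination first, and
truncate it last}. Where the truncation is inactive, the computation is the
classical one for variational inequalities. Where it is active, the test
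function has zero gradient, and the integrand vanishes or has the right sign.
For existence we use $T_h((1-s)u+s\varphi)$, which adapts \cite{BO} to the
constraint. For uniqueness we test both solutions with
\begin{equation}\label{mid}
T_h\Big(\frac{T_{h+1}(u)+T_{h+1}(v)}{2}\Big).
\end{equation}
The sum of the two integrands on the left of \eqref{ent} is then nonnegative
at almost every point, so there is no cross term to estimate. Testing with a
midpoint is a classical device for variational inequalities, but we have not
seen \eqref{mid} used for entropy solutions. It is the main new point of this
paper. The resulting proof uses no convergence of gradients in measure, no
estimate on level strips, no $L^\infty$ regularity theory, and no Sobolev or
Poincar\'e inequality with variable exponent.

The results are stated in Section~\ref{s2}. Sections~\ref{s3} and~\ref{s4}
contain the complete proof of the main theorem. Section~\ref{s5} is a
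supplement on the Lewy--Stampacchia inequalities.

\section{Main results}\label{s2}

We write $\underline p$ and $\overline p$ for the essential infimum and
supremum of $p(\cdot)$, and $q\ll r$ when ${\rm ess\,inf}\,(r-q)>0$. All
exponents are measurable, and we assume
\begin{equation}\label{Hp}
1<\underline p\leq\overline p<\infty .
\end{equation}
The field $a:\Om\times\R^N\to\R^N$ is a Carath\'eodory function. For some
$\alpha,\gamma>0$ and $0\leq j\in L^{p'(\cdot)}(\Om)$, it satisfies
\begin{gather}
a(x,\xi)\cdot\xi\geq\alpha|\xi|^{p(x)},\label{H1}\\
|a(x,\xi)|\leq\gamma\big(j(x)+|\xi|^{p(x)-1}\big),\label{H2}\\
(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')>0\label{H3}
\end{gather}
for a.e. $x$ and all $\xi\neq\xi'$. Note that \eqref{H1} and continuity in
$\xi$ force $a(x,0)=0$. The data satisfy
\begin{equation}\label{Hf}
f\in L^1(\Om),\qquad\psi\in W^{1,p(\cdot)}(\Om),\qquad
\psi^+\in V\cap L^\infty(\Om).
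\end{equation}
We put $M:=\|\psi^+\|_\infty$. The obstacle need not be bounded below.

\begin{thm}\label{main}
Assume \eqref{Hp}--\eqref{Hf}.
\begin{itemize}
\item[{\rm(i)}] The obstacle problem has exactly one entropy solution $u$.
\item[{\rm(ii)}] Suppose also that $p(\cdot)$ is uniformly continuous and
$\overline p<N$, and set
$$Q_0(\cdot):=\frac{N(p(\cdot)-1)}{N-p(\cdot)},\qquad
Q_1(\cdot):=\frac{N(p(\cdot)-1)}{N-1}.$$
Then $|u|^{q(\cdot)}\in L^1(\Om)$ if $0\ll q\ll Q_0$, and
$|\nabla u|^{q(\cdot)}\in L^1(\Om)$ if $0\ll q\ll Q_1$. Moreover,
$u\in W_0^{1,q(\cdot)}(\Om)$ if $1\leq q\ll Q_1$. This last range is
nonempty exactly when $2-1/N\ll p$.
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{RSU}. There $\overline p<N$ and $p(\cdot)$
is log-H\"older continuous, that is, $|p(x)-p(y)|\leq C/(-\ln|x-y|)$ for
$|x-y|<1/2$. In particular it is uniformly continuous. With
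$p^*=Np/(N-p)$, the exponents in \cite{RSU} are
$$q_0=\frac{p^*}{\overline{p'}}\leq\frac{p^*}{p'}=Q_0,\qquad
q_1=\frac{p\,q_0}{q_0+1}\leq\frac{p\,Q_0}{Q_0+1}=Q_1 .$$
The larger exponents $Q_0,Q_1$ are those known for equations \cite{BW}.
\end{rem}

The next statement is \cite[Theorem 2.5]{RSU} without its hypothesis
$p-1\ll q_1$.

\begin{thm}\label{LS}
Assume \eqref{Hp}--\eqref{Hf}. Let $p(\cdot)$ be log-H\"older continuous,
$\overline p<N$ and $\A\psi\in L^1(\Om)$. Then the entropy solution satisfies
$\A u\in L^1(\Om)$ and
$$f\leq\A u\leq f+(\A\psi-f)^+\quad\text{a.e. in }\Om .$$
\end{thm}

We use the following elementary facts about $V$, the closure of
$C_c^\infty(\Om)$ in $W^{1,p(\cdot)}(\Om)$; see \cite{KR,DHHR}. It is
separable and reflexive. It embeds in $W_0^{1,\underline p}(\Om)$, hence
compactly in $L^1(\Om)$. Thus a bounded sequence in $V$ that converges a.e.
converges weakly in $V$ to the same limit. The modular $\int|g|^{p(x)}dx$
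tends to $0$ if and only if $\|g\|_{p(\cdot)}$ does, and it is at least
$\|g\|_{p(\cdot)}^{\underline p}$ when $\|g\|_{p(\cdot)}\geq1$. If $v\in V$,
then $T_k(v)\in V$ and $\nabla T_k(v)=\chi_{\{|v|<k\}}\nabla v$.

The class $\T$ is stable under multiplication by constants. If $u\in\T$ and
$\varphi\in V\cap L^\infty(\Om)$, then
\begin{equation}\label{shift}
T_t(u-\varphi)=T_t(T_k(u)-\varphi)\qquad\text{for }k\geq t+\|\varphi\|_\infty .
\end{equation}
Hence $u-\varphi\in\T$, with weak gradient $\nabla u-\nabla\varphi$. Finally,
since $T_h(z)\geq\min\{z,h\}$,
\begin{equation}\label{adm}
z\in\T,\quad z\geq\psi,\quad h>M\qquad\Longrightarrow\qquad T_h(z)\in\Kb .
\end{equation}

\section{A priori estimates}\label{s3}

By \eqref{H1}, \eqref{H2} and Young's inequality,
\begin{equation}\label{young}
a(x,\xi)\cdot(\xi-\nabla\psi^+)\geq\frac\alpha2|\xi|^{p(x)}-G(x),
\end{equation}
where $G:=c\,(j^{p'(\cdot)}+|\nabla\psi^+|^{p(\cdot)})\in L^1(\Om)$ and $c$
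depends only on $\alpha,\gamma,\underline p,\overline p$.

\begin{lem}\label{energy}
Let $u\in\T$ satisfy \eqref{ent} for $\varphi=\psi^+$ and all $t>0$, with $f$
replaced by a function $g$ such that $\|g\|_1\leq\|f\|_1$. Then
\begin{equation}\label{en}
\int_\Om|\nabla T_k(u)|^{p(x)}\,dx\leq Ck\qquad\text{for all }k\geq1,
\end{equation}
with $C$ independent of $u$, $g$ and $k$.
\end{lem}

\begin{proof}
Take $t=k+M$. Then $\{|u|<k\}\subset\{|u-\psi^+|<t\}$, and \eqref{young}
gives
$$\frac\alpha2\int_{\{|u|<k\}}|\nabla u|^{p(x)}\,dx
\leq(k+M)\|f\|_1+\|G\|_1.\qedhere$$
\end{proof}

Summability is a consequence of \eqref{en} alone. We apply the level set
argument of \cite{B6} on small balls, in the spirit of \cite{BW}.

\begin{prop}\label{summ}
Let $p(\cdot)$ be uniformly continuous, with
$1<\underline p\leq\overline p<N$. Every $u\in\T$ satisfying \eqref{en} has
the properties in Theorem~{\rm\ref{main}(ii)}.
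\end{prop}

\begin{proof}
Extend $u$ and $\nabla u$ by zero. Let $B$ be a ball meeting $\Om$, and put
$$r:=\inf_{B\cap\Om}p,\qquad r^*:=\frac{Nr}{N-r},\qquad
r_0:=\frac{N(r-1)}{N-r},\qquad r_1:=\frac{N(r-1)}{N-1}.$$
By \eqref{en}, $T_k(u)\in W^{1,r}(B)$ and
$\int_B|\nabla T_k(u)|^r\,dx\leq Ck$ for $k\geq1$. Let $c_k$ be the mean of
$T_k(u)$ on $B$. The classical Sobolev--Poincar\'e inequality gives
$$\|T_k(u)-c_k\|_{L^{r^*}(B)}\leq Ck^{1/r}.$$
By dominated convergence, $c_k/k\to0$. So, for large $k$, we have
$|T_k(u)-c_k|\geq k/2$ on $\{|u|\geq k\}$, and therefore
$$\meas(B\cap\{|u|\geq k\})\leq Ck^{r^*/r-r^*}=Ck^{-r_0}.$$
For large $\lambda$, the choice $k=\lambda^{(N-r)/(N-1)}$ then gives
$$\meas(B\cap\{|\nabla u|>\lambda\})\leq Ck^{-r_0}+Ck\lambda^{-r}
=2C\lambda^{-r_1}.$$
Thus $|u|^\sigma\in L^1(B)$ for $0<\sigma<r_0$, and
$|\nabla u|^\sigma\in L^1(B)$ for $0<\sigma<r_1$.

Now let $0\ll q\ll Q_i$, with $i=0$ or $1$. By uniform continuity, $\Om$ is
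covered by finitely many balls $B$ for which
$\sigma:={\rm ess\,sup}_{B\cap\Om}\,q<r_i$. Since $y^{q(x)}\leq1+y^\sigma$ on
such a ball, both integrability statements follow.

Finally, let $1\leq q\ll Q_1$. As $Q_1\leq\min\{p,Q_0\}$, we have
$T_k(u)\in V\subset W_0^{1,q(\cdot)}(\Om)$ and
$|u|,|\nabla u|\in L^{q(\cdot)}(\Om)$. By dominated convergence,
$T_k(u)\to u$ and $\nabla T_k(u)\to\nabla u$ in $L^{q(\cdot)}(\Om)$. Hence
$u\in W_0^{1,q(\cdot)}(\Om)$. The condition $1\ll Q_1$ is the same as
$2-1/N\ll p$.
\end{proof}

\section{Existence and uniqueness of entropy solutions}\label{s4}

We start from the classical existence theorem for variational inequalities
\cite[Chapter 2, Theorems 8.1 and 8.2]{L}:

\begin{quote}
\emph{Let $K$ be a closed convex subset of a separable reflexive Banach space
$V$, and let $v_0\in K$. Let $A:V\to V'$ be bounded, hemicontinuous and
monotone. If $K$ is unbounded, suppose that
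$\langle Av,v-v_0\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$ in $K$. Then,
for every $F\in V'$, there is $u\in K$ with $\langle Au-F,u-v\rangle\leq0$
for all $v\in K$.}
\end{quote}

\begin{prop}\label{exist}
Under \eqref{Hp}--\eqref{Hf}, an entropy solution exists.
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} For integers $n>M$, let $f_n:=T_n(f)$ and
$K_n:=\{v\in\K_\psi:|v|\leq n\}$. By \eqref{H2} and \eqref{H3},
$\A:V\to V'$ is bounded, hemicontinuous and monotone. It is coercive on
$K_n$, with $v_0=\psi^+$, by \eqref{young} and the bound $|v|\leq n$. Let
$u_n\in K_n$ solve the variational inequality in $K_n$ with right-hand side
$f_n$. If $\varphi\in K_n$, then $u_n-T_t(u_n-\varphi)$ lies between $u_n$
and $\varphi$, and so belongs to $K_n$. Testing with it gives
\begin{equation}\label{appr}
\int_\Om a(x,\nabla u_n)\cdot\nabla T_t(u_n-\varphi)\,dx
\leq\int_\Om f_n\,T_t(u_n-\varphi)\,dx .
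\end{equation}

\emph{Step 2: passage to the limit.} By Lemma~\ref{energy}, $(T_k(u_n))_n$ is
bounded in $V$ for every $k$. Along a diagonal subsequence it converges a.e.
for every integer $k$. Hence $u_n\to u$ a.e., where
$u:\Om\to[-\infty,\infty]$ satisfies $u\geq\psi$ and $T_k(u)\in V$ for all
$k>0$. By Fatou's lemma, Poincar\'e's inequality in
$W_0^{1,\underline p}(\Om)$ and \eqref{en},
$$k^{\underline p}\meas\{|u|=\infty\}
\leq\liminf_{n\to\infty}\int_\Om|T_k(u_n)|^{\underline p}\,dx\leq Ck
\qquad(k\geq1).$$
Since $\underline p>1$, $u$ is finite a.e., and $u\in\T$.

Let $\varphi\in\Kb$, so that $\varphi\in K_n$ for large $n$. By monotonicity,
\eqref{appr} remains true with $a(x,\nabla\varphi)$ in place of
$a(x,\nabla u_n)$. By \eqref{shift}, $T_t(u_n-\varphi)$ is bounded in $V$, so
it tends to $T_t(u-\varphi)$ weakly in $V$ as well as a.e. Therefore
\begin{equation}\label{minty}
\int_\Om a(x,\nabla\varphi)\cdot\nabla T_t(u-\varphi)\,dx
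\leq\int_\Om f\,T_t(u-\varphi)\,dx
\end{equation}
for all $t>0$ and all $\varphi\in\Kb$.

\emph{Step 3: Minty's argument.} Fix $\varphi\in\Kb$, $t>0$ and $0<s<1$, and
put
$$z:=(1-s)u+s\varphi .$$
For $h>t+\|\varphi\|_\infty$, \eqref{adm} allows us to use \eqref{minty} with
the test function $T_h(z)$ and the level $st$. On $\{|z|\geq h\}$ the left
integrand vanishes, because $a(x,0)=0$. On $\{|z|<h\}$, a set which contains
$\{|u-\varphi|<t\}$, we have $u-T_h(z)=s(u-\varphi)$. Thus
$$s\int_\Om a(x,\nabla z)\cdot\nabla T_t(u-\varphi)\,dx
\leq\int_\Om f\,T_{st}(u-T_h(z))\,dx .$$
As $h\to\infty$, the right side tends to $s\int_\Om fT_t(u-\varphi)\,dx$.
Divide by $s$ and let $s\to0$. Dominated convergence applies by \eqref{H2},
since $\nabla u$ is in $L^{p(\cdot)}$ on $\{|u-\varphi|<t\}$. We obtain
\eqref{ent}.
\end{proof}

\begin{prop}\label{uniq}
Under \eqref{Hp}--\eqref{Hf}, any two entropy solutions $u$ and $v$ coincide.
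\end{prop}

\begin{proof}
For $h>M$, set
$$m:=\tfrac12\big(T_{h+1}(u)+T_{h+1}(v)\big),\qquad\varphi:=T_h(m),$$
$$w_h:=T_1(u-\varphi),\qquad\widetilde w_h:=T_1(v-\varphi).$$
By \eqref{adm} and convexity, $\varphi\in\Kb$. The sets
$$E_h:=\{|u|<h+1,\ |v|<h+1,\ |u+v|<2h\}$$
increase to $\Om$ as $h\to\infty$. On $E_h$ we have $\varphi=(u+v)/2$, so
\begin{equation}\label{inside}
w_h=-\widetilde w_h=T_1\Big(\frac{u-v}2\Big),\qquad
\nabla w_h=-\nabla\widetilde w_h
=\frac{\nabla u-\nabla v}{2}\,\chi_{\{|u-v|<2\}} .
\end{equation}
At almost every point outside $E_h$, one of three cases occurs.
\begin{itemize}
\item $|u-\varphi|\geq1$. Then $\nabla w_h=0$.
\item $|u-\varphi|<1$ and $|m|\geq h$. Then $\nabla\varphi=0$ and
$\nabla w_h=\nabla u$.
\item $|u-\varphi|<1$ and $|m|<h$. Then $|u|<h+1$, and so $|v|\geq h+1$,
since the point is not in $E_h$. Hence
$\nabla\varphi=\frac12\nabla u$ and $\nabla w_h=\frac12\nabla u$.
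\end{itemize}
In each case \eqref{H1} gives
$a(x,\nabla u)\cdot\nabla w_h\geq\alpha|\nabla w_h|^{p(x)}$. By symmetry,
$a(x,\nabla v)\cdot\nabla\widetilde w_h\geq0$ outside $E_h$. Adding the
inequalities \eqref{ent} for $u$ and $v$, with this $\varphi$ and $t=1$, we
find
\begin{multline}\label{key}
\frac12\int_{E_h\cap\{|u-v|<2\}}
\big(a(x,\nabla u)-a(x,\nabla v)\big)\cdot(\nabla u-\nabla v)\,dx\\
+\alpha\int_{\Om\setminus E_h}|\nabla w_h|^{p(x)}\,dx
\leq2\int_{\Om\setminus E_h}|f|\,dx .
\end{multline}
The right side tends to $0$ as $h\to\infty$, and both terms on the left are
nonnegative. The first is nondecreasing in $h$, so it vanishes for every $h$.
By \eqref{H3} and \eqref{inside}, $\nabla w_h=0$ a.e. in $E_h$. The second
term now shows that $\int_\Om|\nabla w_h|^{p(x)}dx\to0$. Hence $w_h\to0$ in
$L^1(\Om)$, by Poincar\'e's inequality in $W_0^{1,1}(\Om)$. But
$w_h\to T_1((u-v)/2)$ a.e. by \eqref{inside}, so $u=v$.
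\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Part (i) is Propositions~\ref{exist} and~\ref{uniq}. Part (ii) follows from
Lemma~\ref{energy} and Proposition~\ref{summ}.
\end{proof}

\section{Lewy--Stampacchia inequalities}\label{s5}

The same rule lets us work directly with the entropy solution $u$, without
returning to the approximations.

\begin{lem}\label{var}
Let $w\in V\cap L^\infty(\Om)$ satisfy $u-w\geq\psi$ and
$a(x,\nabla u)\cdot\nabla w\in L^1(\Om)$. Then
$$\int_\Om a(x,\nabla u)\cdot\nabla w\,dx\leq\int_\Om fw\,dx .$$
\end{lem}

\begin{proof}
Take $\varphi=T_h(u-w)$ in \eqref{ent}, with $h>M$ and $t>\|w\|_\infty$. The
left integrand equals $a(x,\nabla u)\cdot\nabla w$ on $\{|u-w|<h\}$ and is
nonnegative elsewhere. Let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{LS}}]
Since $0\ll p-1\ll Q_1$, Theorem~\ref{main} and \eqref{H2} show that
$a(x,\nabla u)$ is integrable. So is $b:=a(x,\nabla u)-a(x,\nabla\psi)$. Let
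$\zeta\in C_c^\infty(\Om)$ with $0\leq\zeta\leq1$. Lemma~\ref{var} with
$w=-\zeta$ gives $\A u\geq f$ in the sense of distributions.

For the upper bound we use the customary multiplier $T_\varepsilon(u-\psi)$,
cut off where $u$ is very negative. For $0<\varepsilon<1$ and $k>M+1$, put
$$\theta:=T_\varepsilon(T_k(u)-\psi),\qquad
\eta:=\min\{1,\,1+T_k(u)/k\},\qquad w:=\zeta\eta\theta .$$
The function $w$ is bounded, has compact support, and lies in
$W^{1,p(\cdot)}(\Om)$. As $p(\cdot)$ is log-H\"older continuous, the
mollifications of such a function converge to it in $W^{1,p(\cdot)}(\Om)$
\cite[Sections 4.6 and 9.1]{DHHR}. They also converge boundedly a.e. Hence
$w\in V$ and
$\int_\Om a(x,\nabla\psi)\cdot\nabla w\,dx=\int_\Om(\A\psi)w\,dx$.

On $\{\eta>0\}=\{u>-k\}$ we have $\theta=T_\varepsilon(u-\psi)$ and
$\nabla\theta=\chi_{\{u-\psi<\varepsilon\}}(\nabla u-\nabla\psi)$. In
particular $u-w\geq\psi$. The fields $\eta\nabla\theta$ and
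$\nabla\eta=k^{-1}\chi_{\{-k<u<0\}}\nabla u$ vanish outside $\{|u|<k\}$, so
$a(x,\nabla u)\cdot\nabla w$ is integrable. Lemma~\ref{var} yields
$$\int_\Om b\cdot\nabla w\,dx\leq\int_\Om(f-\A\psi)w\,dx .$$
Now $\eta\,b\cdot\nabla\theta\geq0$ by \eqref{H3}, and
$a(x,\nabla u)\cdot\nabla\eta\geq0$ by \eqref{H1}. Therefore
$$\int_\Om\eta\theta\,b\cdot\nabla\zeta\,dx
\leq\int_\Om(f-\A\psi)\zeta\eta\theta\,dx
+\int_\Om\zeta\theta\,a(x,\nabla\psi)\cdot\nabla\eta\,dx .$$
By \eqref{en}, $\int_\Om|\nabla\eta|^{p(x)}dx\leq Ck^{1-\underline p}$, so
the last term tends to $0$ as $k\to\infty$. Also
$\eta\theta\to T_\varepsilon(u-\psi)$ boundedly a.e. Let $k\to\infty$, divide
by $\varepsilon$, and let $\varepsilon\to0$. Since $b=0$ a.e. on
$\{u=\psi\}$, we obtain
$$\int_\Om b\cdot\nabla\zeta\,dx
\leq\int_{\{u>\psi\}}(f-\A\psi)\zeta\,dx .$$
Thus, in the sense of distributions,
$$f\leq\A u\leq f+(\A\psi-f)\chi_{\{u=\psi\}}\leq f+(\A\psi-f)^+ .$$
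A distribution lying between two integrable functions is an integrable
function, and the theorem follows.
\end{proof}

\end{document}
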